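\documentclass[prd,amsmath,amssymb,aps,nofootinbib]{revtex4}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\bx}{\bar\xi}
\begin{document}

\title{CP-Violation in the Type-I Two Higgs Doublet Model:\\
from the LHC to a Lower Bound on the Electron EDM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a lower bound on the electron electric dipole moment (EDM) in the CP-violating Type-I Two Higgs Doublet Model, for $\tan\beta\ge1$ and with the 125 GeV boson as the lightest neutral scalar. The complete two-loop EDM reduces to a one-dimensional integral. We prove that this integral cannot vanish when the charged Higgs is heavy compared with three of the quartic couplings. Unitarity guarantees this condition for $m_{H^+}\ge713$ GeV, or for $m_{H^+}\ge618$ GeV if also $\lambda_3\le4\pi$. The EDM then vanishes only if CP is conserved, whatever the heavy neutral masses and mixing angles. It follows that two $Zh$ resonances at the LHC imply an explicit minimum EDM, both in and away from the alignment limit.
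\end{abstract}
\maketitle

\section{Introduction}

The properties of the 125 GeV Higgs boson agree with the Standard Model (SM), but they leave room for further scalars. Two Higgs Doublet Models (2HDMs) are a simple extension of this kind. With a softly broken $Z_2$ symmetry, their potential contains one physical phase. Such CP-violation (CPV) is one of the ingredients needed for electroweak baryogenesis~\cite{EWBG}.

The strongest constraint on this phase is the limit on the electron electric dipole moment (EDM), $|d_e|<4.1\times10^{-30}\,e$\,cm~\cite{JILA}. The EDM arises at two loops~\cite{BZ,Abe}. Its complete gauge-independent expression, including the kite diagrams, was obtained in Ref.~\cite{AGHP} and recalculated in Ref.~\cite{AAB}. It contains terms of both signs, so a small EDM need not mean small CPV. In the Type-II model, cancellations are well known~\cite{Inoue,Bian}.

The LHC offers an independent test~\cite{CDZ}. Chen, Li and Ramsey-Musolf~\cite{CLR} compared the EDM reach with that of searches for heavy Higgs bosons decaying as $h_{2,3}\to Zh_1$. For one mass spectrum and one value of the soft-breaking parameter, they found that a Type-I discovery in the alignment limit implies an observable electron EDM. Away from alignment, a discovery need not imply one. Later work has used large numerical scans~\cite{Biek,Capucha,Boto,Lee,Kim}. The closest to ours is Ref.~\cite{Lee}, whose viable Type-I points typically have $|d_e|>10^{-31}\,e$\,cm, with the kite diagrams omitted. Ref.~\cite{Kim} includes them and finds substantial Type-I cancellations when a new scalar is lighter than 125 GeV. A scan cannot exclude a thin surface on which $d_e=0$. To our knowledge, no proof of its absence has been given.

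Here we give such a proof, and an explicit lower bound on $|d_e|$, under conditions (C1) and (C2) of Sec.~\ref{sec:pot}. We express the CPV through off-diagonal scalar propagators, an idea due to Weinberg~\cite{Weinberg}, and integrate them against spectral kernels extracted from Ref.~\cite{AGHP}. The new steps are the reduction to Eq.~(\ref{master}) and the positivity proof that gives Eq.~(\ref{main}). The consequences for the LHC fall into two cases.

\begin{itemize}
\item In the alignment limit, the EDM bounds the sum of the two $Zh_1$ rates. For the spectrum of Ref.~\cite{CLR}, the present EDM limit gives at most 3.1 fb, for every $\tan\beta\ge1$ and every allowed soft-breaking parameter. This is below the high luminosity LHC (HL-LHC) reach projected there.
\item Away from the alignment limit, one resonance does not signal CPV, but two do~\cite{MP,Fontes}. We bound the geometric mean of the two rates by a constant times $|d_e|$. For the same spectrum and moderate misalignment, two resonances at the projected HL-LHC sensitivity imply $|d_e|\ge3\times10^{-31}\,e$\,cm.
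\end{itemize}

Our statements concern the two-loop EDM and narrow-width rates. They do not extend to the Type-II model. We perform no new simulation, and all numbers below follow from closed formulas and quoted inputs.

Section~\ref{sec:model} describes the model, and Sec.~\ref{sec:prod} bounds the heavy Higgs rates. The EDM bound is derived in Sec.~\ref{sec:edm} and applied in Sec.~\ref{sec:res}. We conclude in Sec.~\ref{sec:con}. Appendix~\ref{appA} gives the loop functions and their kernels, and Appendix~\ref{appB} proves the kernel inequalities.

\section{CPV 2HDM Model Description}\label{sec:model}

\subsection{Scalar Potential}\label{sec:pot}

The potential is
\begin{align}
V={}&m_{11}^2|\phi_1|^2+m_{22}^2|\phi_2|^2+\tfrac12\lambda_1|\phi_1|^4+\tfrac12\lambda_2|\phi_2|^4
+\lambda_3|\phi_1|^2|\phi_2|^2+\lambda_4|\phi_1^\dagger\phi_2|^2\nonumber\\
&+\left[\tfrac12\lambda_5(\phi_1^\dagger\phi_2)^2-m_{12}^2\phi_1^\dagger\phi_2+{\rm h.c.}\right].
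\end{align}
We choose real vacuum expectation values $v_1=vc_\beta$ and $v_2=vs_\beta$, with $v=246$ GeV. Minimization gives ${\rm Im}\,m_{12}^2=\frac12v_1v_2\,{\rm Im}\lambda_5$, so the scalar sector conserves CP if ${\rm Im}\lambda_5=0$. With $\lambda_{345}=\lambda_3+\lambda_4+{\rm Re}\lambda_5$, we define
\begin{equation}
\epsilon=\tfrac12v^2\,{\rm Im}\lambda_5,\qquad \nu=\frac{{\rm Re}\,m_{12}^2}{v_1v_2},\qquad
\kappa=2\nu-\lambda_{345}=\frac{2m_{H^+}^2}{v^2}-\lambda_3 .
\end{equation}
The last equality uses $m_{H^+}^2=\frac12(2\nu-\lambda_4-{\rm Re}\lambda_5)v^2$.

Our bounds assume two conditions.
\begin{itemize}
\item[(C1)] The lightest neutral scalar has mass 125 GeV, $\tan\beta\ge1$, and $m_{H^+}\ge200$ GeV. The couplings satisfy $0<\lambda_{1,2}\le8\pi/3$ and $\lambda_3\ge-\sqrt{\lambda_1\lambda_2}$.
\item[(C2)] $2m_{H^+}^2\ge v^2\max(\lambda_1,\lambda_2,\lambda_3)$.
\end{itemize}
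The coupling inequalities in (C1) are necessary for boundedness from below~\cite{DM} and tree-level unitarity~\cite{unit}. Unitarity requires in particular
\begin{equation}
\tfrac32(\lambda_1+\lambda_2)+\sqrt{\tfrac94(\lambda_1-\lambda_2)^2+(2\lambda_3+\lambda_4)^2}\le8\pi,
\qquad|\lambda_3-\lambda_4|\le8\pi .
\end{equation}
Hence $3\lambda_3=(2\lambda_3+\lambda_4)+(\lambda_3-\lambda_4)\le16\pi$, and (C2) is automatic for $m_{H^+}\ge713$ GeV. With the usual perturbativity cut $\lambda_3\le4\pi$, it is automatic for $m_{H^+}\ge618$ GeV.

\subsection{Higgs Mass Eigenstates}

In the basis $(H_1^0,H_2^0,A^0)$ of Ref.~\cite{CLR}, the neutral mass matrix is
\begin{equation}
{\cal M}^2=\begin{pmatrix}
\lambda_1v_1^2+\nu v_2^2&(\nu-\kappa)v_1v_2&-\epsilon s_\beta\\
(\nu-\kappa)v_1v_2&\lambda_2v_2^2+\nu v_1^2&-\epsilon c_\beta\\
-\epsilon s_\beta&-\epsilon c_\beta&(\nu-{\rm Re}\lambda_5)v^2
\end{pmatrix}=R^T{\rm diag}(m_1^2,m_2^2,m_3^2)R ,
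\end{equation}
with $m_1\le m_2\le m_3$. The Euclidean propagator is $G(u)=(u+{\cal M}^2)^{-1}$. Set
\begin{equation}
D=\prod_k(u+m_k^2),\qquad P_1=u+\kappa v_1^2+\lambda_2v_2^2,\qquad P_2=u+\kappa v_2^2+\lambda_1v_1^2 .
\end{equation}
Taking cofactors gives
\begin{equation}\label{cof}
G_{13}=\frac{\epsilon s_\beta P_1}{D},\qquad G_{23}=\frac{\epsilon c_\beta P_2}{D},\qquad
G_{33}=\frac{P_1P_2+(\nu-\kappa)(v_2^2P_1+v_1^2P_2)}{D}.
\end{equation}
Condition (C2) implies $\kappa\ge0$, so $P_1$ and $P_2$ are positive for $u\ge0$. We write
\begin{equation}
P_1+P_2=2(u+\mu^2),\qquad \mu^2=\tfrac12(\kappa v^2+\lambda_1v_1^2+\lambda_2v_2^2)>0 .
\end{equation}

\subsection{Interaction Terms}

In the Type-I model, the normalized couplings of $h_k$ to vector bosons and to the top quark are
\begin{equation}
a_k=c_\beta R_{k1}+s_\beta R_{k2},\qquad c_{t,k}=R_{k2}/s_\beta,\qquad \tilde c_{t,k}=-R_{k3}\cot\beta .
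\end{equation}
The other fermions have the same scalar coupling. Down-type quarks and leptons have the opposite pseudoscalar coupling. The potential also contains $vg_kh_kH^+H^-$, where
\begin{equation}
g_k=c_\beta R_{k1}[\lambda_3+s_\beta^2(\lambda_1-\lambda_{345})]
+s_\beta R_{k2}[\lambda_3+c_\beta^2(\lambda_2-\lambda_{345})]+s_\beta c_\beta R_{k3}\,{\rm Im}\lambda_5 .
\end{equation}
With $\Lambda_i=(\lambda_3+\lambda_i)v^2$, Eq.~(\ref{cof}) yields three exact sum rules:
\begin{align}
\sum_k\frac{R_{k3}\,a_k}{u+m_k^2}&=\epsilon s_\beta c_\beta\,\frac{P_1+P_2}{D},\label{sr1}\\
\sum_k\frac{R_{k3}\,c_{t,k}}{u+m_k^2}&=\epsilon\cot\beta\,\frac{P_2}{D},\label{sr2}\\
\sum_k\frac{R_{k3}\,v^2g_k}{u+m_k^2}&=\epsilon s_\beta c_\beta\,\frac{P_1(u+\Lambda_1)+P_2(u+\Lambda_2)}{D}.\label{sr3}
\end{align}
To obtain the last one, split the term $2P_1P_2$ that comes from $G_{33}$ equally between $P_1$ and $P_2$. The coefficient of $P_1$ is then
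$\lambda_3v^2+(\lambda_1-\lambda_{345}+2\nu-2\kappa)v_2^2+P_2=u+\Lambda_1$, and similarly for $P_2$.

\section{Production and Decay of Heavy Higgs}\label{sec:prod}

Let $S_k=\sigma(gg\to h_k)\,{\rm Br}(h_k\to Zh_1)$, and assume $m_{2,3}>2m_t$. Since $R$ is orthogonal, the $Zh_1h_2$ and $Zh_1h_3$ couplings have magnitudes $m_Z|a_3|/v$ and $m_Z|a_2|/v$. For $\{j,k\}=\{2,3\}$,
\begin{align}
\sigma(gg\to h_k)&=\sigma_{\rm SM}(m_k)\,(c_{t,k}^2+r_k\tilde c_{t,k}^2),\\
\Gamma(h_k\to Zh_1)&=\frac{a_j^2m_k^3\bar\lambda^{3/2}}{16\pi v^2},\qquad
\Gamma(h_k\to t\bar t)=\frac{3m_t^2m_k}{8\pi v^2}\,(c_{t,k}^2\beta_t^3+\tilde c_{t,k}^2\beta_t).
\end{align}
Here $r_k$ is the ratio of pseudoscalar to scalar production, $\beta_t^2=1-4m_t^2/m_k^2$, and
$\bar\lambda=[1-(m_1+m_Z)^2/m_k^2][1-(m_1-m_Z)^2/m_k^2]$.
The total width is at least the $t\bar t$ width. The Yukawa couplings therefore drop out of the bounds
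\begin{equation}\label{Sbound}
S_2\le\Sigma_2a_3^2,\qquad S_3\le\Sigma_3a_2^2,\qquad
\Sigma_k=\sigma_{\rm SM}(m_k)\,\frac{m_k^2\bar\lambda^{3/2}}{6m_t^2}\,\max\!\left(\frac1{\beta_t^3},\frac{r_k}{\beta_t}\right).
\end{equation}

For $m_k=550$ and 600 GeV, with $m_t=173$ GeV, the top-loop form factors~\cite{CLR} give $r_k=1.73$ and $1.61$. Then $\Sigma_k/\sigma_{\rm SM}=2.9$ and $3.2$. We adopt 4 pb and 3 pb as rounded-up values of $\sigma_{\rm SM}$ at 14 TeV~\cite{YR}, so that $\Sigma_2\le12$ pb and $\Sigma_3\le10$ pb. The rate bounds below scale linearly with this input.

\section{EDM Calculation Detail}\label{sec:edm}

From now on, masses are in units of $m_W=80.4$ GeV. We use tree-level relations with $\sin^2\theta_W=2/9$, which reproduces $m_W/m_Z$ to better than $0.1\%$. We write $Z=m_Z^2=9/7$, $H=m_{H^+}^2$ and $\bx=1-\xi$.

\subsection{Two-Loop Result in Spectral Form}

The result of Ref.~\cite{AGHP} is $d_e=(6.5\times10^{-28}\,e\,{\rm cm})\,\delta_e$, where in the Type-I model
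\begin{equation}\label{de}
\delta_e=\cot\beta\sum_kR_{k3}\left[a_kF_V(m_k^2)+c_{t,k}F_f(m_k^2)+v^2g_kF_H(m_k^2)\right].
\end{equation}
The function $F_V$ contains the $W$ loops and the kites, $F_f$ the $t,c,b,\tau$ loops, and $F_H$ the $H^\pm$ loops. The limit of Ref.~\cite{JILA}, taken as quoted with $d_e$ as the only source, is $|\delta_e|<6.4\times10^{-3}$.

Appendix~\ref{appA} shows that each function has the form
\begin{equation}\label{disp}
F(s)=\int_0^\infty du\,\frac{\rho(u)}{u+s},
\end{equation}
up to one subtraction constant in $F_V$ and $F_f$. These constants drop out because $\sum_kR_{k3}a_k=\sum_kR_{k3}c_{t,k}=0$. Inserting Eqs.~(\ref{sr1})--(\ref{sr3}), we obtain
\begin{equation}\label{master}
\delta_e=-\epsilon c_\beta^2\int_0^\infty\frac{du}{D}\left[P_1W_1+P_2W_2+\frac{P_2W_f}{s_\beta^2}\right],
\end{equation}
where $W_i=-\rho_V-(u+\Lambda_i)\rho_H$ and $W_f=-\rho_f$. This is exact at two loops, with no expansion in mixing angles or masses. The kernels are independent of the neutral masses and mixings.

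To display the kernels, define
\begin{equation}
L(y)=\int_0^1\frac{d\xi}{1+\xi\bx y},\qquad I(y)=\frac{1-L(y)}{y}=\int_0^1\frac{\xi\bx\,d\xi}{1+\xi\bx y}.
\end{equation}
With $t=u/H$, they are
\begin{align}
-\rho_V&=W_0+\tfrac98{\cal N},\qquad
\rho_H=\left(2+\frac5{56}\,\frac{u}{u+Z}\right)\frac{I(t)}{H}-\tfrac94{\cal C},\label{rhoH}\\
W_f&=\sum_{f=t,c}2n_fI(u/m_f^2)-\sum_{f=b,\tau}2n_f\left[L(u/m_f^2)-I(u/m_f^2)\right].
\end{align}
The functions $W_0$, ${\cal N}$, ${\cal C}$ and $n_f$ are given in Appendix~\ref{appA}.

Two limits check the reduction. First, $W_0\to27/28=3/(4\cos^2\theta_W)$ at large $u$. This gives the leading logarithm of the decoupling limit found in Ref.~\cite{AGHP}. Second, ${\cal N}\to1/3$ and $u\,{\cal C}\to1/3$ for $u\gg H$, so that
\begin{equation}
W_i\to\tfrac{27}{28}+\tfrac38-\tfrac{117}{56}+\tfrac34=0 .
\end{equation}
This is expected, because at high momentum $m_{12}^2$ is negligible and the phase of $\lambda_5$ can be rotated away.

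\subsection{Lower Bound}

Our main result is the following. {\it Under conditions (C1) and (C2), the two-loop EDM has the sign opposite to ${\rm Im}\lambda_5$, and}
\begin{equation}\label{main}
|\delta_e|\ \ge\ 5\,v^2\,|{\rm Im}\lambda_5|\cos^2\!\beta\,\left(A_1+\mu^2A_0\right),\qquad
A_n=\int_0^\infty\frac{u^nL(u)\,du}{\prod_k(u+m_k^2)} .
\end{equation}
{\it In particular, $d_e=0$ if and only if the scalar sector conserves CP.}

The proof rests on three inequalities, established in Appendix~\ref{appB}:
\begin{align}
W_0(u)&\ge\tfrac{27}{28}+7.5\,L(u),\label{i1}\\
\tfrac{27}{28}+\tfrac98{\cal N}-(u+\Lambda_i)\rho_H&\ge-2.2\,L(u),\label{i2}\\
\int_0^\infty du\,\frac{P_2W_f}{D}&\ge-0.14\int_0^\infty du\,\frac{P_2L}{D}.\label{i3}
\end{align}
The first two hold for every $u>0$ and give $W_i\ge5.3L$. Since $s_\beta^{-2}\le2$, the third lowers the coefficient of $P_2L$ by at most $0.28$. Because $P_1$, $P_2$ and $D$ are positive, the integral in Eq.~(\ref{master}) is at least
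$5\int du\,(P_1+P_2)L/D=10(A_1+\mu^2A_0)$. This proves Eq.~(\ref{main}).

\section{Results and Discussion}\label{sec:res}

We now eliminate ${\rm Im}\lambda_5$ in favor of collider observables, assuming distinct neutral masses. The residue of Eq.~(\ref{sr1}) at $u=-m_k^2$ gives
\begin{equation}
|a_k\tilde c_{t,k}|=\frac{2|\epsilon|c_\beta^2\,|\mu^2-m_k^2|}{\Delta_k},\qquad
\Delta_k=\prod_{j\ne k}|m_j^2-m_k^2| .
\end{equation}
Dividing by Eq.~(\ref{main}) removes both $\epsilon$ and $\beta$. If $\mu^2\ge\mu_0^2\ge0$, then
\begin{equation}\label{Bk}
|a_k\tilde c_{t,k}|\le B_k|\delta_e|,\qquad
B_k=\frac1{5\Delta_k}\max\left(\frac1{A_0},\ \frac{m_k^2-\mu_0^2}{A_1+\mu_0^2A_0}\right).
\end{equation}
The choice $\mu_0=0$ is always allowed, and $B_k$ then depends only on the neutral masses.

For illustration we take the spectrum of Ref.~\cite{CLR}: $m_2=550$ GeV, $m_3=600$ GeV and $m_{H^+}=620$ GeV. We leave $\nu$ free. At this charged Higgs mass, (C2) follows from unitarity and $\lambda_3\le4\pi$. In our units $m_k^2=2.417,\ 46.80,\ 55.69$. We use $L\ge6/(6+u)$ and, for $n=0,1$,
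\begin{equation}
\int_0^\infty\frac{u^n\,du}{\prod_{i=1}^4(u+z_i)}=-\sum_i\frac{(-z_i)^n\ln z_i}{\prod_{j\ne i}(z_j-z_i)} .
\end{equation}
This gives $A_0\ge4.4\times10^{-4}$, $A_1\ge2.6\times10^{-3}$ and $B_1\le0.193$. The CP-odd coupling of the 125 GeV boson therefore obeys
\begin{equation}\label{h125}
|a_1\tilde c_{t,1}|\le0.193\,|\delta_e|<1.3\times10^{-3}.
\end{equation}
The same bound holds for all larger $m_2$ and $m_3$, since $\Delta_1A_n$ increases with both masses.

For the heavy states, define $\omega^2=1-a_1^2=a_2^2+a_3^2$. Ref.~\cite{CLR} projects limits on $S_k\,{\rm Br}(h_1\to b\bar b)$ of 5.10 fb and 4.23 fb for $k=2,3$, with 3000 fb$^{-1}$.

\begin{itemize}
\item {\bf The alignment limit.}
As in Ref.~\cite{CLR}, this means $\beta-\alpha=\pi/2$. Then $\omega=|R_{13}|=|\sin\alpha_b|$, where $\alpha_b$ is the CPV mixing angle. We assume $a_1^2\ge0.9$, as indicated by Higgs data. Equation~(\ref{h125}) gives $\omega\le0.21|\delta_e|\tan\beta$. The existence of a real mixing matrix also requires~\cite{CDZ,CLR}
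\begin{equation}
\omega\le\frac{(m_3^2-m_2^2)\,|\tan2\beta|}{2\sqrt{(m_2^2-m_1^2)(m_3^2-m_1^2)}}\le0.092\,|\tan2\beta| .
\end{equation}
For $\tan\beta\le10$ we square the first bound, and for $\tan\beta\ge10$ we multiply the two. Both cases give $\omega^2\le0.04|\delta_e|$ when $|\delta_e|\le6.4\times10^{-3}$. By Eq.~(\ref{Sbound}),
\begin{equation}
S_2+S_3\le0.48\ {\rm pb}\times|\delta_e|\le3.1\ {\rm fb}.
\end{equation}
This is below both projected limits even for ${\rm Br}(h_1\to b\bar b)=1$. The present EDM limit thus closes this search window for all $\tan\beta\ge1$ and all allowed $\nu$, with no exception from cancellations.

\item {\bf Away from the alignment limit.}
We start from the identity
\begin{equation}
a_2a_3\,(R_{23}^2+R_{33}^2)=(a_2R_{23})(a_3R_{23})+(a_3R_{33})(a_2R_{33}).
\end{equation}
The Cauchy--Schwarz inequality and $R_{23}^2+R_{33}^2=1-R_{13}^2\ge a_1^2$ give
$|a_1a_2a_3|\le\omega\max_{k=2,3}|a_kR_{k3}|$. With Eqs.~(\ref{Sbound}) and (\ref{Bk}),
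\begin{equation}\label{double}
\sqrt{S_2S_3}\ \le\ \sqrt{\Sigma_2\Sigma_3}\ \frac{\omega\tan\beta}{|a_1|}\ \max(B_2,B_3)\ |\delta_e| .
\end{equation}

The factor $\omega\tan\beta$ is itself bounded by the masses. Let $\varphi=c_\beta H_1^0+s_\beta H_2^0$ and $\chi=-s_\beta H_1^0+c_\beta H_2^0$. Then
\begin{equation}
{\cal M}^2_{\varphi\chi}=2s_\beta c_\beta\left(c_\beta^2{\cal M}^2_{22}-s_\beta^2{\cal M}^2_{11}-\mu^2\cos2\beta\right),
\qquad{\cal M}^2_{\varphi A}=-2\epsilon s_\beta c_\beta .
\end{equation}
Conditions (C1) and (C2) give $\kappa v^2\le4H$, and so $\mu^2\le3H$. Also $|\epsilon|\le m_3^2/2$, since $\epsilon^2$ is the variance of ${\cal M}^2$ in the state $A^0$. The variance in the state $\varphi$ is
\begin{equation}
({\cal M}^2_{\varphi\chi})^2+({\cal M}^2_{\varphi A})^2=\sum_{j<k}a_j^2a_k^2(m_j^2-m_k^2)^2\ge a_1^2\omega^2(m_2^2-m_1^2)^2 .
\end{equation}
It follows that
\begin{equation}
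|a_1|\,\omega\tan\beta\le\frac{3(m_3^2+2H)}{m_2^2-m_1^2}.
\end{equation}
Two observed resonances therefore imply a minimum $|d_e|$ fixed by their rates, the four scalar masses and $a_1$ alone.

The bound is stronger for moderate misalignment. One has $\mu^2={\cal M}^2_{\chi\chi}-{\cal M}^2_{\varphi\chi}\cot2\beta$. Expanding both matrix elements in mass eigenstates and using $|\cot2\beta|\le\frac12\tan\beta$ gives
\begin{equation}
\mu^2\ge m_2^2-(m_2^2-m_1^2)\,\omega^2-\tfrac12(m_3^2-m_1^2)\,\omega\tan\beta .
\end{equation}
For $\omega^2\le0.02$ and $\omega\tan\beta\le1$, we may thus take $\mu_0^2=19$. Then $B_{2,3}\le1.42$ and
\begin{equation}
\sqrt{S_2S_3}\le16\ {\rm pb}\times\omega\tan\beta\,|\delta_e| .
\end{equation}
For ${\rm Br}(h_1\to b\bar b)=0.58$, the projected limits correspond to $\sqrt{S_2S_3}=8$ fb. Two resonances at or above this level imply
\begin{equation}
|d_e|\ge\frac{3\times10^{-31}\,e\,{\rm cm}}{\omega\tan\beta}.
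\end{equation}
Conversely, a null EDM result at this sensitivity would exclude such a double signal in this region.
\end{itemize}

We close with the limits of the analysis. The constants are not optimal. For example, we discard most of the top loop, although it has the favorable sign. We make no claim when (C2) fails or when a new neutral scalar lies below 125 GeV. Higher-order corrections to $d_e$ are not included, and they may matter for quartic couplings near the unitarity limit. The rates $S_k$ also omit interference with the $gg\to Zh_1$ continuum.

\section{Conclusions}\label{sec:con}

We have reduced the complete two-loop electron EDM of the Type-I 2HDM to one integral and proved that it has a fixed sign under conditions (C1) and (C2). For a sufficiently heavy charged Higgs, (C2) follows from unitarity. The model then has no blind spot: any CPV in the scalar potential produces an EDM at least as large as Eq.~(\ref{main}).

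This extends the Type-I conclusions of Ref.~\cite{CLR} in two ways. (1) The link between LHC signals and the EDM no longer rests on a benchmark or on a subset of diagrams. It follows from inequalities valid for arbitrary heavy neutral masses, mixings and soft breaking within (C1) and (C2). (2) The link persists away from the alignment limit, where Eq.~(\ref{double}) turns two $Zh_1$ resonances into a minimum EDM. An analogous statement for the Type-II model would need observables beyond the electron EDM and remains to be derived.

\appendix

\section{Loop Functions and Their Kernels}\label{appA}

\subsection{Loop functions}

We quote Eqs.~(24), (25), (27)--(29), (32), (33), (36), (38) and (40) of Ref.~\cite{AGHP} in our units, with $s=m_k^2$. They involve the vacuum integral $\Phi$ of Ref.~\cite{DT}, through
\begin{equation}
C_{ab}(s)=\frac1s\,\Phi\!\left(\frac as,\frac bs\right)=\int_0^\infty\frac{L_{ab}(u)\,du}{u+s},\qquad
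L_{ab}(u)=\int_0^1\frac{d\xi}{\xi a+\bx b+\xi\bx u}.
\end{equation}
The gauge part is
\begin{equation}
F_V=F_\gamma+F_Z+\tfrac98(F_B+F_K)+\tfrac{27}{112}\left[f_2-3f_1+\tfrac1{81}(f_2+3f_1)\right]_{s\to s/Z},
\end{equation}
where
\begin{align}
F_\gamma={}&(3s-16+12/s)C_{11}-(1+6/s)(4-2\ln s),\\
F_Z={}&\frac{s}{8(s-Z)}\left[(3s-16+12/s)C_{11}-\frac{5s+66}{7s}\ln\frac Zs\right]-(\text{pole at }s=Z),\\
F_K={}&\frac{2\pi^2}9\left(\frac3s+\frac4{s^2}\right)+\frac23\left(5-\frac8s\right)+\frac{16}3\left(1+\frac1s\right)\ln s\nonumber\\
&+\frac23\left(3s^2+2s-\frac6s-\frac8{s^2}\right)\Li(1-s)+\frac{3s^3-4s^2-19s+2}{3}\,C_{11},\\
F_B={}&2s-\frac{2(s-1)^2}H-\frac{2s(s-H-1)}H\ln s+\frac{H^2-2(s-1)^2+H(s+7)}{H(H-1)}\ln H\nonumber\\
&+\frac{(s-1)^3-3H^2-H(s^2+3s-4)}{H^2(H-1)}\ln H\ln s-\frac{2(s-1)^3+H(2s^3-8s^2+6)}{H^2}\,\Li(1-s)\nonumber\\
&-\frac{s^4-6s^3+6s^2+4s}{H-1}\,C_{11}+\frac{(s-1)^4-H(2s+5)(s-1)^2+H^2(s^2+7)-3H^3}{H^2(H-1)}\,C_{H1},\\
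f_1={}&s(1+2\ln s)+(s^3-4s^2)\left(\frac{\pi^2}6+\frac{\ln^2s}2\right)+2(s^3-4s^2+s)\Li(1-s)+\frac{s^4-6s^3+8s^2}2\,C_{11},\\
f_2={}&2-\frac8s+\frac{\pi^2}3\left(\frac3s+\frac4{s^2}\right)+2\left(1+\frac4s\right)\ln s
+2\left(s-\frac3s-\frac4{s^2}\right)\Li(1-s)+(s^2-2s-8)C_{11}.
\end{align}

For the other loops, define
\begin{equation}
\psi_a(s)=\frac{2+\ln(a/s)-aC_{aa}}s,\qquad \hat F(s)=\frac{sF(s)-ZF(Z)}{s-Z}.
\end{equation}
Then $F_H=-2\psi_H-\frac5{56}\hat\psi_H+\frac98F_C$, with
\begin{align}
F_C={}&2-\frac{2s}H\left(1-\ln\frac Hs\right)-\frac{2s-2H+1}{H-1}\ln H-\frac{(s-H)^2-H}{H-1}\ln H\ln\frac Hs\nonumber\\
&-\frac{2[(H+1)(s-H)^2-H^2]}{H^2}\,\Li\!\left(1-\frac sH\right)+\frac{s(s^2-4Hs+2H^2)}{H^2(H-1)}\,C_{HH}\nonumber\\
&-\frac{(s-H)^3-(s-H)(s+2H)-H}{H-1}\,C_{H1}.
\end{align}
A fermion with squared mass $a$, charge $Q$, color factor $N$ and weak charge $Q_W=2T_3-\frac89Q$ contributes
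$8NQ^2\Psi+\frac9{28}NQQ_W\hat\Psi$ to $F_f$. Here $\Psi=a\psi_a$ for $t,c$, and $\Psi=a(\psi_a+C_{aa})$ for $b,\tau$.

\subsection{Dispersion relation}

These functions are analytic off the negative real axis, and the poles at $s=Z$ cancel by construction. Near $s=0$,
\begin{equation}
aC_{aa}=2+\ln(a/s)+O(s\ln s),\qquad \Li(1-s)=\tfrac{\pi^2}6+s(\ln s-1)+O(s^2\ln s).
\end{equation}
Substitution shows that all inverse powers of $s$ cancel. At large $s$, with $l_a=\ln(a/s)$ and $\Pi=l_al_b+\pi^2/3$,
\begin{align}
sC_{ab}={}&\Pi+\frac{a(\Pi+2l_a-2)+b(\Pi+2l_b-2)}s\nonumber\\
&+\frac{a^2(\Pi+3l_a-\frac52)+b^2(\Pi+3l_b-\frac52)+4ab(\Pi+l_a+l_b-\frac32)}{s^2}+O\!\left(\frac{\ln^2s}{s^3}\right),\\
\Li(1-s)={}&-\tfrac12\ln^2s-\tfrac{\pi^2}6+\sum_{n\ge1}\frac{n\ln s+1}{n^2s^n}.
\end{align}
These give $F_B=2s(\ln s+1)+O(\ln^2s)$ and $F_K=-2s(\ln s+1)+O(\ln^2s)$. They also give $f_{1,2}=O(\ln^2s)$ and $F_C\to0$. Thus $F_V$ and $F_f$ are $O(\ln^2s)$, while $F_H\to0$.

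Cauchy's theorem now yields Eq.~(\ref{disp}), with at most one subtraction for $F_V$ and $F_f$ and none for $F_H$. The kernel $\rho=-{\rm Im}F(-u+i0)/\pi$ is found by dropping the terms without a cut, setting $s=-u$ in the prefactors, and replacing
\begin{equation}\label{rules}
\ln s\to-1,\qquad\ln^2s\to-2\ln u,\qquad\Li(1-s/a)\to\ln(1+u/a),\qquad C_{ab}\to L_{ab}.
\end{equation}
In particular, $\psi_a\to-I(u/a)/a$, and a hat multiplies a kernel by $u/(u+Z)$. This gives $W_f$, with
\begin{equation}
n_f=4NQ^2+\frac9{56}NQQ_W\frac u{u+Z},
\end{equation}
and the first term of $\rho_H$.

\subsection{Charged-current kernels}

The following parametrization is suggested by the Feynman-parameter forms of the charged Barr--Zee diagrams in Refs.~\cite{Abe,Ilisie}. For $a,p>0$, let
\begin{equation}
U=u+a,\qquad x=\frac uU,\qquad d=\bx u-\xi a,\qquad D_p=d+\xi\bx p,\qquad J_n=\int_0^x\frac{\xi^n\,d\xi}{D_p}.
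\end{equation}
Direct integration gives $J_0=L_{ap}$. Integrating $D_p'/D_p$ and $\xi^nD_p/D_p$ gives
\begin{equation}\label{rec}
2pJ_1=(p-U)J_0+\ln\frac{U^2}{ap},\qquad pJ_{n+2}=uJ_n+(p-U)J_{n+1}-\frac{x^{n+1}}{n+1}.
\end{equation}
Hence
\begin{align}
2pJ_2&=\frac{2pu+(p-U)^2}p\,L_{ap}+\frac{p-U}p\ln\frac{U^2}{ap}-2x,\\
2p(J_2-J_3)&=\frac{U^3+pU(u-2a)+p^2a}{p^2}\,L_{ap}+\frac{pa-U^2}{p^2}\ln\frac{U^2}{ap}-\frac{2u}p+x^2 .
\end{align}
Write $[X]=(X|_{p=H}-X|_{p=1})/(H-1)$. Applying Eq.~(\ref{rules}) and comparing term by term,
\begin{align}
F_C&\to-[2p(J_2-J_3)]&&(a=H),\\
F_B&\to2u-x^2+\big[2p\{(p+U)(J_2-J_3)-4J_2\}\big]&&(a=1).
\end{align}
Now $[p/D_p]=d/(D_HD_1)$. For $a=1$ we also have
\begin{equation}
\frac{p\{(p+U)\bx-4\}}{D_p}=\frac p\xi-\frac{p\,(\bx d+3\xi)}{\xi D_p}.
\end{equation}
The two kernels are therefore $-2{\cal C}$ and $2u-{\cal N}$, with the positive functions
\begin{equation}\label{CN}
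{\cal C}=\int_0^x\frac{\xi^2\bx\,d}{D_HD_1}\,d\xi\quad(a=H),\qquad\qquad
{\cal N}=2\int_0^x\frac{\xi\,d\,(\bx d+3\xi)}{D_HD_1}\,d\xi\quad(a=1).
\end{equation}

\subsection{Remaining gauge kernels}

Now set $a=p=1$. For a function of $y$, write $x=y/(1+y)$, $q=1-x$ and $\ell=\ln(1+y)$. Equation~(\ref{rec}) becomes
\begin{equation}\label{rec1}
J_0=L,\qquad J_1=\ell-\tfrac12yL,\qquad J_{n+2}=y(J_n-J_{n+1})-\frac{x^{n+1}}{n+1}.
\end{equation}
Equations~(\ref{rules}) and (\ref{rec1}) give $F_\gamma\to-K$, $F_K\to\tilde k-2y$ and $f_i\to k_i$, where
\begin{align}
K&=(3y+16)L-12I+2,\\
\tilde k&=2J_3+\tfrac{10}3J_2+\left(3y+\tfrac23\right)L+\frac{4\ell}y+\frac{16}3\left(\frac{y-\ell}{y^2}-q\right)+x^2,\\
k_1&=J_4-2J_3+r,\qquad r=\int_0^1\frac{y\,\xi(4-\xi)}{y+\xi}\,d\xi-\tfrac32x-\tfrac12x^2+\tfrac13x^3,\\
k_2&=2J_2-8L+\frac{6\ell}y+8\,\frac{y-\ell}{y^2}-2q .
\end{align}
The kernel of $F_Z$ is $-\frac18\{K-Z-Z(K-2-Z)/(u+Z)\}$. The linear terms in the kernels of $F_B$ and $F_K$ cancel. With $E=K-\tilde k-1$ evaluated at $y=u$, we arrive at Eq.~(\ref{rhoH}) with
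\begin{equation}\label{W0}
W_0=\frac{27}{28}+\frac98E-\frac9{56}\,\frac{K-2-Z}{u+Z}
-\frac{27}{112}\left[k_2-3k_1+\frac{k_2+3k_1}{81}\right]_{y=u/Z}.
\end{equation}

\section{Bounds on the Kernels}\label{appB}

Jensen's inequality, applied to $L$, to $I$ and to $(y-\ell)/y^2=\int_0^1\xi\,d\xi/(1+y\xi)$, gives
\begin{equation}\label{el1}
q\le\frac6{6+y}\le L\le1,\qquad\frac5{6(5+y)}\le I\le\frac1{6+y},\qquad\frac{y-\ell}{y^2}\le\frac q{1+q}.
\end{equation}
Equation~(\ref{rec1}) gives
\begin{equation}\label{el2}
\frac\ell y=\frac L2+\frac{J_1}y,\qquad\frac{J_1}y=q-I-\frac{J_2}{y^2}.
\end{equation}
For $a=p=1$ the denominator satisfies $0<D_1\le\bx y$. Thus $J_2/y^2\ge q^3/3$, and for any $w\ge0$,
\begin{equation}\label{el3}
\int_0^x\frac{\bx\,w(\xi)}{D_1}\,d\xi\ge\frac1y\int_0^xw(\xi)\,d\xi .
\end{equation}

\subsection{Gauge loops: proof of Eq.~(\ref{i1})}

By Eq.~(\ref{el2}),
\begin{equation}
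E-8L+8I=\tfrac{10}3(L-J_2)+2(L-J_3)+q(x-3)+\frac{4J_2}{u^2}+\frac{16}3\left(q-\frac{u-\ell}{u^2}\right).
\end{equation}
Equation~(\ref{el3}) gives $L-J_2\ge q(1+x/2)$ and $L-J_3\ge q(1+x/2+x^2/3)$. The last bracket is at least $q^2/(1+q)\ge q^2(3-q)/4$. Therefore
\begin{equation}
E-8L+8I\ge q\left(\tfrac{20}3-q+\tfrac23q^2\right)\ge6q .
\end{equation}
For the third term of Eq.~(\ref{W0}),
\begin{equation}
\frac{K-2-Z}{u+Z}=3L+\frac{(16-3Z)L-12I-Z}{u+Z}\le3L+\frac{76}7\,q .
\end{equation}

For the neutral kite we work at argument $y$. Since $x\le y/(y+\xi)\le1$, we have $-q/6\le r\le11q/6$. Since $J_1/y\le q$ and $8/(1+q)\le4+4x$, we have $k_2\le2J_2-5L+q(8+4x)$. Next apply Eq.~(\ref{el3}) to
$5-2\xi^2-6\xi^3+3\xi^4=\bx\,(5+5\xi+3\xi^2-3\xi^3)$. This gives
\begin{equation}
k_2-3k_1\le q\left(\tfrac72+\tfrac32x-x^2+\tfrac34x^3\right)\le\tfrac{19}4q .
\end{equation}
Using $J_2\le L$ and $J_4\le J_3$, we also find $k_2+3k_1\le-3L+\frac{35}2q\le\frac{29}2q$. The square bracket in Eq.~(\ref{W0}) is thus at most $5q(y)\le5Zq(u)$.

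Collecting the terms,
\begin{equation}
W_0-\tfrac{27}{28}\ge8.5L+3.4q-9I .
\end{equation}
Finally, $9I\le9/(6+u)\le3.4q+L$, which proves Eq.~(\ref{i1}).

\subsection{Charged Higgs loops: proof of Eq.~(\ref{i2})}

Let $\gamma=117/56$, $t=u/H$ and $x_t=t/(1+t)$. Condition (C1) gives $H\ge6$ and $\lambda_{1,2}v^2<80$. It also gives $\lambda_3+\lambda_i\ge-\frac14\max(\lambda_1,\lambda_2)$. Together with (C2),
\begin{equation}
-\tfrac12H\le\Lambda_i\le(2+\eta)H,\qquad\eta=\min(2,\,80/H).
\end{equation}

In ${\cal N}$ we use $\bx d+3\xi\ge\bx D_1$ and $D_H\le\bx(u+\xi H)$. The resulting integrand is negative for $\xi>x$, so we may extend the range to $[0,1]$. Jensen's inequality then gives
\begin{equation}
{\cal N}\ge2\int_0^1\frac{\xi(\bx u-\xi)}{u+\xi H}\,d\xi\ge\frac13-\frac1{3(1+2t)}-\frac1{u+H}.
\end{equation}
In ${\cal C}$ we use $D_H\le\bx u$, $d/D_1=1-\xi\bx/D_1$ and $\xi^3\bx\le27/256$. This gives
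\begin{equation}
u\,{\cal C}\ge\frac{x_t^3}3-\frac{27}{256}L_{H1}(u)\ge\frac{x_t^3}3-\frac{27}{256}L(u).
\end{equation}
Using $d\le D_1$ and Eq.~(\ref{rec1}) instead gives the upper bound
\begin{equation}
H{\cal C}\le J_2(t)-J_3(t)=\frac{J_4(t)+x_t^3/3}t\le\frac{4x_t^3}{3t}\le\frac8{3(6+t)} .
\end{equation}

If $\Lambda_i\ge0$, then $\Lambda_i\rho_H\le(2+\eta)\gamma/(6+t)$ by Eq.~(\ref{el1}). If $\Lambda_i<0$, then $\Lambda_i\rho_H\le\frac98H{\cal C}\le3/(6+t)$, so the same bound holds. We also have
$u\rho_H\le\gamma[1-6/(6+t)]-\frac94u\,{\cal C}$ and $1/(u+H)\le L(u)/6$.
The constant terms cancel, and the left side of Eq.~(\ref{i2}) is at least
\begin{equation}
\Theta(t)-\frac{\eta\gamma}{6+t}-0.43\,L(u),\qquad
\Theta(t)=\frac{4\gamma}{6+t}-\frac3{8(1+2t)}-\frac34(1-x_t^3).
\end{equation}
Since $L(u)\ge6/(6+Ht)$, it remains to show that
\begin{equation}\label{claim}
\Theta(t)-\frac{\eta\gamma}{6+t}+\frac{21}{2(6+Ht)}\ge0 .
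\end{equation}

First take $H=40$, so that $\eta=2$. Multiplying the left side by $\frac{56}3(6+t)(1+t)^3(1+2t)(3+20t)$ gives
\begin{equation}
444+1547t+1429t^2-863t^3-883t^4+1496t^5 .
\end{equation}
This is positive because $t^3+t^4\le t^2+t^5$ for $t\ge0$. For $H<40$, $\eta$ is unchanged and the last term of Eq.~(\ref{claim}) is larger. For $H>40$, multiply Eq.~(\ref{claim}) by $6+Ht$. The result increases with $H$ provided that $\Theta>0$. This holds because
\begin{equation}
(6+t)\Theta=4\gamma-\frac{3(6+t)}{8(1+2t)}-\frac34\left(6+x_t+x_t^2-5x_t^3\right)\ge4\gamma-\frac{33}4>0 .
\end{equation}
Equation~(\ref{i2}) follows, since $\frac74+0.43<2.2$.

\subsection{Fermion loops: proof of Eq.~(\ref{i3})}

We take $m_t\ge161$ GeV, a weak-scale mass $m_b\le3$ GeV, and $m_\tau\le1.777$ GeV. The coefficients satisfy $n_t\ge16/3$, $n_c>0$, $n_b\le1.45$ and $n_\tau\le4.02$. Equation~(\ref{el1}) then gives $W_f\ge T-Y$, where
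\begin{equation}
T=\frac{16/9}{1+u/20},\qquad Y=2.9\,L(u/z_b)+8.04\,L(u/z_\tau),
\end{equation}
with $z_b=1.4\times10^{-3}$ and $z_\tau=4.9\times10^{-4}$. From $J_1\ge0$ we have $L(y)\le2\ln(1+y)/y$. This implies $Y(1)\le0.114$. It also implies $\int_0^1L(u/z)\,du\le z(\ln^2z+\pi^2/3)$, so that $\int_0^1Y\,du\le0.44$.

For $y=4\sinh^2\vartheta$, one has $L=2\vartheta/\sinh2\vartheta$. Its logarithmic derivative,
\begin{equation}
\frac{d\ln L}{d\ln y}=\frac{\tanh\vartheta}{2\vartheta}-\frac{1+\tanh^2\vartheta}2,
\end{equation}
decreases with $y$. Hence $Y/L$ decreases with $u$. Since $L(1)\ge6/7$, we obtain $Y\le0.14L$ for $u\ge1$.

Finally, $g(u)=(1+u/2.4)^3P_2/D$ is positive and increasing, because every $m_k^2\ge2.4$. Therefore
\begin{equation}
\int_1^\infty du\,\frac{P_2T}D\ \ge\ \frac{16}9\,g(1)\int_1^\infty\frac{du}{(1+u/2.4)^4}\ \ge\ 0.5\,g(1)\ \ge\ \int_0^1du\,\frac{P_2Y}D .
\end{equation}
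The top loop at $u\ge1$ thus outweighs the light fermions at $u\le1$. The remainder is at least $-0.14\int_1^\infty du\,P_2L/D$, which proves Eq.~(\ref{i3}).

\end{document}
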